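\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem{rem}{\sc Remark}
\def\C{\mathbb{C}}
\def\CD{\widehat{\mathbb{C}}}
\def\p{\mathfrak{p}}
\def\Nb{\overline{N}}
\def\wt{\widetilde}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{center}{\Large\sc Five Shared Pairs of Values\\ and the Tangents of an Algebraic Curve\\}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\sc Abstract.} Steinmetz proved that two meromorphic functions which share five pairs of values, one of them {\sc CM}, and are not M\"obius transformations of each other parameterise a curve of genus zero and low degree. We give a short proof, with the same degree bounds, that needs only classical Nevanlinna theory and the genus formula. The point is that the map $(f,g)$ passes through each shared pair in very few directions. Counting coefficients then produces the curve. The algebraic dependence is obtained without any {\sc CM} hypothesis.\end{quote}

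\section{Introduction}

Two meromorphic functions $f$ and $g$ in the plane share the {\it pair} $(a,b)\in\CD\times\CD$ if the $a$-points of $f$ are exactly the $b$-points of $g$. One writes {\sc CM} if the multiplicities agree as well, and {\sc IM} if this is not required. When several pairs $(a_\nu,b_\nu)$ are shared, the $a_\nu$ are understood to be distinct, and so are the $b_\nu$. The subject begins with {\sc Czubiak} and {\sc Gundersen}.

\smallskip{\sc Theorem A (\cite{CG})} {\it If $f$ and $g$ share six pairs, then $g$ is a M\"obius transformation of $f$.}

\smallskip Five pairs do not suffice. {\sc Gundersen}'s functions \cite{G79}
$$\widehat f(z)=\frac{e^z+1}{(e^z-1)^2},\qquad \widehat g(z)=\frac{(e^z+1)^2}{8(e^z-1)}$$
share the values $0,1,\infty,-1/8$ {\sc IM} and the pair $(-1/2,1/4)$ {\sc CM}. The {\sc 4IM+1CM}-Problem asks whether this is the only example with five pairs, one of them {\sc CM}, up to M\"obius transformations of each function and an entire change of variable. Two partial answers are due to {\sc Reinders} and {\sc Steinmetz}.

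\smallskip{\sc Theorem B (\cite{R,S1})} {\it The answer is yes if four of the pairs are shared values. It is also yes if the {\sc CM}-pair $(a,b)$ satisfies $m(r,1/(f-a))+m(r,1/(g-b))=S(r)$.}

\smallskip In general, {\sc Steinmetz} \cite{S2} showed that $f$ and $g$ parameterise a curve of genus zero; this is Theorem~\ref{T1} below. His proof rests on both parts of Theorem B, an analysis of the arcs on which $f$ or $g$ is large, a computer algebra calculation, and a deep theorem of {\sc Yamanoi} on moving targets. None of these is used here.

We keep two ingredients of earlier work. The first is a pair of polynomials of low degree vanishing at the shared pairs, with the estimates they yield \cite{CG,G11,GST}. The second is the pair of functions $\phi,\wt\phi$ from \cite{S2}, which are relatives of an auxiliary function of {\sc Mues} \cite{M}. In \cite{S2} the constancy of $\phi/\wt\phi$ comes out of the hardest step, and is afterwards used to study multiple points. We argue in the opposite direction: multiple points force $\phi/\wt\phi$ to be constant. The new observation is that this leaves at most five tangent directions at each shared pair. The curve is then found by the classical {\sc Thue--Siegel} device of an auxiliary polynomial with too many zeros, and its tangents bound its genus and degree.

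Recently {\sc Wen}, {\sc Wu} and {\sc Yao} \cite{WWY} proved algebraic dependence for functions sharing four {\it values}. They too start from an abundance of multiple points and finish with {\sc Jensen}'s formula, but they find the curve by means of {\sc Ahlfors}' islands and hyperbolic geometry.

For {\sc Nevanlinna} theory we refer to \cite{Hay}. The symbol $S(r)$ stands for any quantity that is $o(T(r,f)+T(r,g))$ outside a set of finite measure.

\section{Algebraic Curves}

Curves are taken in $\CD\times\CD$. A non-zero polynomial has {\it bidegree} $(j,k)$ if its degrees in $x$ and $y$ are at most $j$ and $k$. It defines a curve of bidegree $(j,k)$, which includes lines at infinity if the actual degrees are smaller. We need three standard facts; for the algebraic ones see \cite[Chapters IV and V]{Har}.

\smallskip{\sc (C1)} Curves of bidegrees $(j,k)$ and $(j',k')$ without a common component meet in $jk'+j'k$ points, counted with multiplicity.

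\smallskip{\sc (C2)} Non-constant functions $f,g$ {\it parameterise} the irreducible curve $\mathcal K:K(x,y)=0$ if $K(f,g)\equiv0$. Let $(Q,\wt Q):X\to\mathcal K$ be the normalisation, let $\gamma$ be the genus of $X$, and put $d=\deg Q=\deg_yK$ and $\wt d=\deg\wt Q=\deg_xK$. Then
$$f=Q\circ h,\qquad g=\wt Q\circ h$$
with a holomorphic map $h:\C\to X$. By {\sc Picard}'s theorems, $\gamma\le1$ and $h$ omits at most $2-2\gamma$ points. By the {\sc Riemann--Hurwitz} formula, any five values have together at least $3d+2-2\gamma$ distinct preimages under $Q$.

\smallskip{\sc (C3)} The genus is $\gamma=(d-1)(\wt d-1)-\sum\binom\mu2$, where $\mu$ runs over the multiplicities of all singular points of $\mathcal K$, infinitely near ones included. A point with $n$ branches has $\mu\ge n$. If $m$ of these branches have a common tangent, the corresponding infinitely near point has $\mu\ge m$.

\section{Results}

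Our standing hypothesis is

\begin{itemize}\item[{\sc (H)}] $f$ and $g$ are transcendental meromorphic functions, not M\"obius transformations of each other, which share five pairs $\p_\nu=(a_\nu,b_\nu)$ {\sc IM}.\end{itemize}

\begin{theo}[Steinmetz \cite{S2}]\label{T1}
Assume {\sc (H)}, and let one of the pairs be $(\infty,\infty)$ and be shared {\sc CM}. Then $f$ and $g$ parameterise a curve $K(x,y)=0$ of genus zero, where $K$ has degree at most $9$ in each variable and total degree at most $13$. Moreover, $f=Q(e^{k})$ and $g=\wt Q(e^{k})$, with $k$ entire and $Q,\wt Q$ rational of degree at most $9$.
\end{theo}

The same argument gives the following result, which we have not found in the literature.

\begin{theo}\label{T2}
Under {\sc (H)} alone, $f$ and $g$ parameterise a curve $K(x,y)=0$ with $\deg_xK=\deg_yK\le13$.
\end{theo}

The two theorems are proved together in Sections~\ref{PRE}--\ref{GEN}.

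\section{Proof of the Theorems: Preliminary Results}\label{PRE}

M\"obius transformations of $f$ and of $g$ change neither {\sc (H)} nor $d,\wt d,\gamma$. So we may assume that all $a_\nu$ and $b_\nu$ are finite.

Call $z_0$ a {\it shared point} over $\p_\nu$ if $(f(z_0),g(z_0))=\p_\nu$. Its {\it type} is $(\nu,p,q)$, where $p$ and $q$ are the orders of $f-a_\nu$ and $g-b_\nu$ at $z_0$. Its {\it slope} is
$$\tau=\lim_{z\to z_0}\frac{g(z)-b_\nu}{f(z)-a_\nu}\in\CD .$$
Thus $\tau=\infty$ if $p>q$, and $\tau=0$ if $p<q$. Let $\Nb_\nu(r)$ count the shared points over $\p_\nu$, each once, and put $\Nb(r)=\sum_\nu\Nb_\nu(r)$. The Second Main Theorem reads
\be\label{SMT}3T(r,f)+N_0(r,f)\le\Nb(r)+S(r),\ee
where $N_0(r,f)$ counts the critical points of $f$ (multiple poles included) that are not shared points. The same holds for $g$.

Write $f=f_1/f_0$ and $g=g_1/g_0$ as quotients of entire functions without common zeros, and let $\langle x\rangle=\max(1,|x|)$. To a polynomial $R$ of bidegree $(j,k)$ we attach an entire function and a bounded function:
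$$R^*=f_0^jg_0^kR(f,g),\qquad \|R\|=\frac{|R(f,g)|}{\langle f\rangle^j\langle g\rangle^k}.$$
If $R(f,g)\not\equiv0$, {\sc Jensen}'s formula gives
\be\label{J}N(r,1/R^*)+m(r,1/\|R\|)=jT(r,f)+kT(r,g)+O(1).\ee

No polynomial of bidegree $(2,1)$ vanishes identically on $(f,g)$. Otherwise $g$ would be a rational function of $f$ of degree one or two. Degree one is excluded by {\sc (H)}, and degree two gives
$$6T(r,f)\le3T(r,g)+O(1)\le\Nb(r)+S(r)\le5T(r,f)+S(r),$$
which is absurd. By symmetry the same is true for bidegree $(1,2)$.

Such polynomials have six coefficients. Hence there are $P$ of bidegree $(2,1)$ and $\wt P$ of bidegree $(1,2)$ that vanish at all five $\p_\nu$. We distinguish two cases.

\smallskip{\it Special case: some $L$ of bidegree $(1,1)$ vanishes at four of the $\p_\nu$.} We number these $\p_1,\dots,\p_4$ and choose $P=(x-a_5)L$ and $\wt P=(y-b_5)L$.

\smallskip{\it Generic case: there is no such $L$.} We let $\p_5$ be the {\sc CM}-pair, if there is one. The curve $P=0$ is irreducible. Otherwise it would consist of a line $x={\rm const}$, which carries at most one $\p_\nu$, and a curve of bidegree $(1,1)$. Likewise $\wt P=0$ is irreducible. By {\sc (C1)} the two curves have intersection number five, so they cross transversally at each $\p_\nu$.

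\smallskip In both cases, at a shared point of slope $\tau$ over $\p_\nu$ the function $P(f,g)/\wt P(f,g)$ takes a value $w_\nu(\tau)\in\CD$ that depends only on $\nu$ and $\tau$. In the generic case, transversality shows that
$$w_\nu(\tau)=\frac{P_x(\p_\nu)+\tau P_y(\p_\nu)}{\wt P_x(\p_\nu)+\tau\wt P_y(\p_\nu)}$$
and that this is a M\"obius transformation. In the special case $w_5(\tau)=1/\tau$, and $w_1,\dots,w_4$ are constant.

\begin{lem}\label{L1}
With $T(r)=T(r,f)$ we have $T(r,g)=T(r)+S(r)$ and $\Nb(r)=3T(r)+S(r)$. The quantities
$$N_0(r,f),\qquad m(r,1/\|\wt P\|),\qquad N(r,1/\wt P^*)-\Nb(r)$$
are $S(r)$, and so are their counterparts for $g$ and $P$.
\end{lem}

\begin{proof}
Since $\wt P^*$ vanishes at every shared point, (\ref{SMT}) and (\ref{J}) give
\begin{align*}
3T(r,f)+N_0(r,f)&\le\Nb(r)+S(r)\le N(r,1/\wt P^*)+S(r)\\
&=T(r,f)+2T(r,g)-m(r,1/\|\wt P\|)+S(r).
\end{align*}
Hence $T(r,f)\le T(r,g)+S(r)$. The symmetric chain gives the reverse inequality. So both chains are equalities up to $S(r)$, and all assertions follow.
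\end{proof}

Put $A(x)=\prod_{\nu=1}^5(x-a_\nu)$ and $B(y)=\prod_{\nu=1}^5(y-b_\nu)$, and define
$$\phi=\frac{f'P(f,g)^2}{A(f)\wt P(f,g)},\qquad
\wt\phi=\frac{g'\wt P(f,g)^2}{B(g)P(f,g)},\qquad \rho=\frac{\phi}{\wt\phi}.$$
At a shared point $z_0$ of type $(\nu,p,q)$ and slope $\tau$ we read off
\be\label{KEY}\rho(z_0)=c_\nu\,\frac pq\,w_\nu(\tau)^3,\qquad c_\nu=\frac{B'(b_\nu)}{A'(a_\nu)}\ne0 .\ee

\begin{lem}\label{L2} $T(r,\rho)=S(r)$.\end{lem}

\begin{proof}
By symmetry it suffices to show that $T(r,\phi)=S(r)$. We have
$$\phi=\frac{f_0^2f'}{f_0^5A(f)}\cdot\frac{(P^*)^2}{\wt P^*},\qquad
|\phi|=\frac{|f'|\langle f\rangle^3}{|A(f)|}\cdot\frac{\|P\|^2}{\|\wt P\|}.$$
In the first formula, the first factor has only simple poles. They lie at the shared points, where $(P^*)^2$ vanishes at least twice. Therefore
$$N(r,\phi)\le N(r,1/\wt P^*)-\Nb(r)+O(1)=S(r).$$
In the second formula, $\|P\|$ is bounded and the first factor is $O\big(\sum_\nu|f'/(f-a_\nu)|\big)$. So $m(r,\phi)=S(r)$ by Lemma~\ref{L1} and the lemma on the logarithmic derivative.
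\end{proof}

\begin{lem}\label{L3} $\rho$ is a non-zero constant.\end{lem}

\begin{proof}
Let $M(r)$ count, each once, the shared points with $(p,q)\ne(1,1)$. To bound $M(r)$ from below we use a device that is standard in value sharing. Fix $\nu$ and put
$$u=\frac1{f-a_\nu},\qquad v=\frac1{g-b_\nu},\qquad \Theta=\frac{u''}{u'}-\frac{v''}{v'}.$$
Then $\Theta\not\equiv0$, since $u$ is not an affine function of $v$, and $m(r,\Theta)=S(r)$. At a point $z_0$ of type $(\nu,1,1)$, both $u'$ and $v'$ have the form $c(z-z_0)^{-2}+O(1)$ with $c\ne0$, so $\Theta(z_0)=0$. Hence $\Theta$ can have poles only at critical points of $f$ or $g$. These poles are simple, so $T(r,\Theta)\le M(r)+S(r)$ by Lemma~\ref{L1}. Thus the points of type $(\nu,1,1)$ have counting function at most $M(r)+S(r)$. Summing over $\nu$ gives $\Nb(r)\le6M(r)+S(r)$, that is,
\be\label{many}M(r)\ge\tfrac12T(r)+S(r).\ee

Now suppose that $\rho$ is not constant. Then the points of any fixed type with $(p,q)\ne(1,1)$ have counting function $S(r)$. Indeed, if $p=q>1$ they are multiple zeros of $P^*$, and Lemma~\ref{L1} applies. If $p\ne q$, the type determines the slope. By (\ref{KEY}), $\rho$ then takes one and the same value at all these points, and Lemma~\ref{L2} applies.

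There are only finitely many types with $\max(p,q)\le40$. By the First Main Theorem, the remaining shared points have counting function at most $\frac5{40}(T(r,f)+T(r,g))+O(1)$. Hence $M(r)\le\frac14T(r)+S(r)$, contrary to (\ref{many}). So $\rho$ is constant, and it is non-zero because $\phi\not\equiv0$.
\end{proof}

\begin{lem}\label{L4}
In the generic case at most five slopes occur over each $\p_\nu$, and at most three over a {\sc CM}-pair. In the special case at most three slopes occur over $\p_5$.
\end{lem}

\begin{proof}
For the pairs in question $w_\nu$ is a M\"obius transformation. By (\ref{KEY}), the slope of a point with $p=q$ is one of the three solutions of $c_\nu w_\nu(\tau)^3=\rho$. A point with $p\ne q$ has slope $0$ or $\infty$. There are no such points over a {\sc CM}-pair. There are none over $\p_5$ in the special case either, since (\ref{KEY}) would give $\rho=\infty$ or $\rho=0$.
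\end{proof}

\section{Proof of the Theorems: Construction of the Curve}

For each slope $\tau$ occurring over $\p_\nu$, choose affine coordinates $(\xi,\eta)$ centred at $\p_\nu$ in which the line of slope $\tau$ is $\eta=0$. At a shared point with this slope, $\eta(f,g)$ vanishes to higher order than $\xi(f,g)$. So the monomial $\xi^j\eta^k$, evaluated on $(f,g)$, vanishes there to order at least $j+2k$.

\smallskip{\it Generic case.} We look for $R$ of bidegree $(26,27)$. At each $\p_\nu$ we require that all Taylor terms of degree less than $15$ vanish, which imposes $120$ linear conditions. For each slope over $\p_\nu$ we also require that the coefficients of
$$\xi^{15},\quad\xi^{16},\quad\xi^{17},\quad\xi^{14}\eta,\quad\xi^{15}\eta,\quad\xi^{13}\eta^2$$
vanish. By Lemma~\ref{L4} there are at most $5(120+5\cdot6)=750$ conditions on $27\cdot28=756$ coefficients, so a non-zero $R$ exists.

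All remaining monomials have $j+2k\ge18$. Hence $R^*$ vanishes to order at least $18$ at every shared point. If $R(f,g)\not\equiv0$, then Lemma~\ref{L1} and (\ref{J}) give the contradiction
$$54\,T(r)\le18\,\Nb(r)+S(r)\le N(r,1/R^*)+S(r)\le53\,T(r)+S(r).$$

{\it Special case.} Applying (\ref{J}) to $L$ gives $\sum_{\nu\le4}\Nb_\nu(r)\le2T(r)+S(r)$, so $\Nb_5(r)\ge T(r)+S(r)$. We take $R$ of bidegree $(6,6)$ that vanishes to order $3$ at $\p_1,\dots,\p_4$ and to order $6$ at $\p_5$, and has no term $\xi^6$ for any slope over $\p_5$. These are at most $4\cdot6+21+3=48$ conditions on $49$ coefficients. Now $R^*$ vanishes to order at least $3$ at every shared point, and to order at least $7$ at those over $\p_5$. If $R(f,g)\not\equiv0$, we get the contradiction
$$13\,T(r)\le3\Nb(r)+4\Nb_5(r)+S(r)\le N(r,1/R^*)+S(r)\le12\,T(r)+S(r).$$

In both cases $R(f,g)\equiv0$. Hence $K(f,g)\equiv0$ for an irreducible factor $K$ of $R$.

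\section{Proof of the Theorems: Genus and Degree}\label{GEN}

We use the notation of {\sc (C2)}. Let $n_\nu$ be the number of points of $h(\C)$ that $(Q,\wt Q)$ maps to $\p_\nu$, and put $n=\sum_\nu n_\nu$. These points are distinct branches of $\mathcal K$, and their tangents have the slopes described in Lemma~\ref{L4}. Let $n_{\nu\tau}$ of the $n_\nu$ branches have slope $\tau$.

Every $a_\nu$-point of $Q$ in $h(\C)$ is mapped to $\p_\nu$. So {\sc (C2)} gives $n\ge3d$, and likewise $n\ge3\wt d$. Intersecting $\mathcal K$ with $P=0$ gives $n\le2d+\wt d$. Therefore
\be\label{n3d}d=\wt d,\qquad n=3d,\ee
and $P(Q,\wt Q)$ has only a simple zero at each of the $n$ points. By {\sc (C3)},
\be\label{G}\gamma+\sum_\nu\binom{n_\nu}2+\sum_{\nu,\tau}\binom{n_{\nu\tau}}2\le(d-1)^2.\ee

\begin{lem}\label{L5}
If $n_5=d$ and at most three slopes occur over $\p_5$, then $\gamma=0$ and $d\le2$.
\end{lem}

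\begin{proof}
Here $n_1+\dots+n_4=2d$. By the {\sc Cauchy--Schwarz} inequality, the two sums in (\ref{G}) add up to at least
$$\tfrac12(d^2-2d)+\tfrac12(d^2-d)+\tfrac12\big(\tfrac13d^2-d\big)=\tfrac76d^2-2d.$$
Hence $\gamma\le1-d^2/6$.
\end{proof}

In the special case, intersecting $\mathcal K$ with $L=0$ gives $n_1+\dots+n_4\le2d$. Since $n_5\le d$, it follows that $n_5=d$. By Lemmas~\ref{L4} and \ref{L5}, $\gamma=0$ and $d\le2$, so all assertions on genus and degree hold. We may therefore assume that the generic case holds.

\smallskip{\it Proof of Theorem~\ref{T2}.} The $n_\nu$ add up to $3d$, and so do the at most $25$ non-zero $n_{\nu\tau}$. By (\ref{G}) and the {\sc Cauchy--Schwarz} inequality,
$$\tfrac12\big(\tfrac15+\tfrac1{25}\big)9d^2-3d\le(d-1)^2.$$
This says $2d^2\le25(d+1)$, so $d\le13$.\hfill$\square$

\smallskip{\it Proof of Theorem~\ref{T1}.} Now $\p_5$ is shared {\sc CM}. Suppose that $\gamma=1$. Then $h$ is surjective, so $Q-a_5$ and $\wt Q-b_5$ have the same divisor on $X$. Their zeros are simple, because they are simple zeros of $P(Q,\wt Q)$. Hence $n_5=d$, and Lemmas~\ref{L4} and \ref{L5} give a contradiction. Thus $\gamma=0$.

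At most $23$ of the $n_{\nu\tau}$ are non-zero, and $\binom m2\ge m-1$. So the second sum in (\ref{G}) is at least $3d-23$. Since $m(m-1)=(m-5)(m-6)+10m-30$, inequality (\ref{G}) yields
\be\label{D}\sum_{\nu=1}^5(n_\nu-5)(n_\nu-6)\le2(d-9)(d-11).\ee
Each summand is non-negative and at least $2(n_\nu-6)$. For $d=10,11,12,13$ the left side is therefore at least $0,6,12,18$, while the right side equals $-2,0,6,16$. Hence $d\le9$.

Return to the original coordinates, in which $\p_5=(\infty,\infty)$. The multiplicity of $\mathcal K$ at this point is $2d-\deg K$, so $\deg K\le2d-n_5$. For $d=9,8,7$ the right side of (\ref{D}) equals $0,6,16$, which forces $n_5\ge5,3,2$, respectively. Thus $\deg K\le13$. For $d\le6$ this bound is trivial.

Finally, in both the special and the generic case, the five values $a_\nu$ have at least $3d+2$ preimages under $Q$ in $X=\CD$. By (\ref{n3d}), only $3d$ of them lie in $h(\C)$. So $h$ omits two points. Taking these to be $0$ and $\infty$ gives $h=e^k$ with $k$ entire.\hfill$\square$

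\begin{rem}\rm As in \cite{S2}, the sharing hypotheses may be allowed to fail on a set of points with counting function $S(r)$. These points are then not counted as shared points. They add only $S(r)$ to (\ref{SMT}) and to the counting functions of the poles of $\phi$, $\wt\phi$ and $\Theta$. In Section~\ref{GEN}, replace $h(\C)$ by the set of all $t\in X$ whose distinct $h$-preimages have a counting function that is not $S(r)$. Every such $t$ has a non-exceptional preimage. By the Second Main Theorem for $h$, this set still misses at most $2-2\gamma$ points of $X$, and the same conclusions on genus and degree follow.\end{rem}

\section{Concluding Remark}

The {\sc CM} hypothesis served only to exclude genus one and to improve the degree bounds. We do not decide whether genus one can occur under {\sc (H)}, nor do we settle the {\sc 4IM+1CM}-Problem. Theorem~\ref{T2} does show that the wider question raised at the end of \cite{S1}, in which no pair is shared {\sc CM}, is also a question about curves of bounded degree.

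\end{document}
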